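\documentclass[12pt]{article}
\usepackage[a4paper,left=30mm,right=20mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ka}{\boldsymbol{\kappa}}
\newcommand{\pr}{{\rm pr}}

\title{The ratio $F_L^Q/F_2^Q$ in $k_T$-factorization
with exact gluon kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We study the ratio $R^Q=F_L^Q/F_2^Q$ of heavy quark structure functions
in $k_T$-factorization with the leading order off-shell amplitude and exact
gluon kinematics. We prove that $R^Q\le R_*\simeq0.355$ for every
non-negative transverse momentum dependent (TMD) gluon density and for all
$x$, $Q^2$ and quark masses. The constant $R_*$ is the maximum of an
elementary function and cannot be lowered. We also examine the coefficient
functions with which Kotikov, Lipatov and Zhang obtained
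$R^c\sim0.3-0.4$, in unexplained disagreement with collinear QCD. Their
longitudinal coefficient function exceeds the exact one by a positive term,
which we find in closed form. For the BFKL-like gluon density at
$Q^2\gg m^2$, these functions give $R^Q=0.428$ instead of $2/11$.

\section{Introduction}

The charm and beauty cross sections in deep inelastic scattering (DIS)
have been measured at HERA with high accuracy \cite{HERA}. To extract the
structure functions (SFs) $F_2^Q$ from these data, one needs the ratio
$R^Q=F_L^Q/F_2^Q$, where $Q=c,b$. The ratio has not been measured and must
be taken from theory. At small $x$ a natural framework is
$k_T$-factorization \cite{CCH}, where the SFs are convolutions of off-shell
coefficient functions with a transverse momentum dependent (TMD) gluon
density.

Kotikov, Lipatov and Zhang \cite{KLZ} performed such an analysis with the
coefficient functions of \cite{KLPZ} and two TMD gluon densities. Both
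densities gave $R^c\sim0.3-0.4$ at $Q^2\sim200$~GeV$^2$, with a much faster
growth in $Q^2$ than in the first three orders of collinear perturbation
theory. The origin of the difference was left open. It is therefore natural
to ask which values of $R^Q$ are possible in $k_T$-factorization at all.

The closest earlier result is due to Ewerz and Nachtmann \cite{EN}. In the
dipole picture, $F_L/F_2\le0.27139$ for any non-negative dipole cross
section \cite{EN,EMN}. We borrow their idea of comparing the longitudinal
and transverse kernels point by point. Their bound itself does not apply
here. The dipole picture ignores the dependence of the gluon momentum
fraction on the mass of the produced pair, and it breaks down when the exact
kinematics is restored \cite{BNP}. This is a large effect, which reduces the
gluon contribution to $F_L$ by a factor of 2--4 \cite{GS}. Finite energy
corrections to the dipole picture have recently been studied in \cite{BLMT}.
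The quark box with exact kinematics is known as an integral \cite{KMS}, in
closed form \cite{BMSS} and in Mellin space \cite{BNP,WPT}, but we are not
aware of any bound on $F_L/F_2$ derived from it.

In the present paper we obtain the optimal bound on $R^Q$ with exact
kinematics. It holds for any quark mass and any dependence of the gluon
density on $x$ and $k_T$. We then calculate the difference between the
coefficient functions used in \cite{KLZ} and the exact ones, and determine
its sign and size. All the results are analytic.

The paper is organized as follows. In Section~2 we bring the known quark box
to a form suitable for estimates. Section~3 contains the bound and its
proof. In Section~4 we compare with \cite{KLZ,KLPZ}, and Section~5 gives our
conclusions. Auxiliary inequalities, algebra and integrals are collected in
Appendices A, B and C.

\section{Off-shell coefficient functions}

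Let $\kk$ be the gluon transverse momentum, $\alpha=1-\bar\alpha$ the
light-cone fraction of the photon momentum carried by the quark, and
$\ka_1=\ka+\alpha\kk$, $\ka_2=-\ka+\bar\alpha\kk$ the transverse momenta of
the quark and antiquark. The SFs $F_L^Q$ and $F_T^Q=F_2^Q-F_L^Q$ are given
by the standard formula \cite{KMS} (see also Eqs.~(1)--(4) and (14) of
\cite{GS})
\begin{equation}
F_i^Q=\frac{e_Q^2Q^2}{4\pi^2}\int\frac{d\kk^2}{\kk^4}\int_0^1d\alpha
\int d^2\ka\;\alpha_s f_g\Big(\frac xz,\kk^2,\mu^2\Big)\,
\Theta(z-x)\,{\cal K}_i ,
\label{KMS}
\end{equation}
where
\begin{align}
{\cal K}_T&=(\alpha^2+\bar\alpha^2)
\Big(\frac{\ka_1}{D_1}+\frac{\ka_2}{D_2}\Big)^2
+m^2\Big(\frac1{D_1}-\frac1{D_2}\Big)^2,\nonumber\\
{\cal K}_L&=4Q^2\alpha^2\bar\alpha^2\Big(\frac1{D_1}-\frac1{D_2}\Big)^2,
\qquad D_j=\ka_j^2+m^2+\alpha\bar\alpha Q^2,
\end{align}
and
\begin{equation}
z=\frac{Q^2}{S},\qquad S=\hat s+Q^2+\kk^2,\qquad
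\hat s=\frac{\ka^2+m^2}{\alpha\bar\alpha}.
\end{equation}
We assume only that $\alpha_sf_g\ge0$, that the SFs are finite and nonzero,
and that the scales in $\alpha_sf_g$ do not depend on the quark direction in
the rest frame of the pair. The scales may be any functions of $Q^2$, $m^2$,
$\hat s$ and $\kk^2$, which includes the choice made in \cite{KLZ}.

Hereafter $a=m^2/Q^2$, $b=\kk^2/Q^2$ and
\begin{gather}
\zeta=bz,\quad \rho=4az,\quad \bar\omega=z+\zeta,\quad
\omega=1-\bar\omega,\quad v^2=1-\frac\rho\omega,\quad s_0^2=4z\zeta,
\nonumber\\
B^2=1-s_0^2,\quad t=v^2B^2,\quad s^2=1-t,\quad
\nu=\frac{\omega}{B^2},\quad \delta=s^2-s_0^2=\frac\rho\nu .
\label{vars}
\end{gather}
The quantities $v$ and $B$ are called $\overline\beta$ and $\tilde\beta$
in \cite{KLZ}.

\subsection{Angular representation}

Let $\mathbf n$ be the quark direction in the rest frame of the pair, with
the $x$ axis along $\kk$. Then
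\begin{equation}
2\alpha-1=vn_z\equiv c,\qquad \ka=\frac{v\sqrt{\hat s}}2\,\mathbf n_\perp,
\qquad d\alpha\,d^2\ka=\frac v4\,\alpha\bar\alpha\,d\hat s\,d\Omega .
\end{equation}
The denominators factorize:
\begin{equation}
D_1=\frac{\alpha S}2(1-h),\quad D_2=\frac{\bar\alpha S}2(1+h),\quad
h=v\big[(1-2\zeta)n_z-2\sqrt{\omega\zeta}\,n_x\big].
\end{equation}
It follows that
\begin{equation}
\frac1{D_1}-\frac1{D_2}=\frac{2(h-c)}{S\alpha\bar\alpha(1-h^2)},\qquad
\frac{\ka_1}{D_1}+\frac{\ka_2}{D_2}
=\frac{2[(h-c)\ka+2\alpha\bar\alpha\kk]}{S\alpha\bar\alpha(1-h^2)} .
\end{equation}
Since $\ka^2=\alpha\bar\alpha\hat s-m^2$ and
$4\ka\cdot\kk=-S(h-c)-2c\,\kk^2$, the square of the last bracket is
$\alpha\bar\alpha\kk^2(1-h^2)-(\alpha\bar\alpha Q^2+m^2)(h-c)^2$.
We put $g=(c-h)/\sqrt b$ and $a_s=\alpha_s/(4\pi)$. Then (\ref{KMS})
becomes
\begin{equation}
F_i^Q=\int_x^1\frac{dz}z\int\frac{d\kk^2}{\kk^2}\,C_i\,
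f_g\Big(\frac xz,\kk^2,\mu^2\Big),\qquad
\{C_T,C_L\}=2e_Q^2a_s\,zv\,\{T,L\}\,\Theta(\omega-\rho),
\label{conv}
\end{equation}
with $C_2=C_T+C_L$ and
\begin{equation}
T=\Big\langle\frac{(1+c^2)(1-h^2-g^2)+4ag^2}{(1-h^2)^2}\Big\rangle,\qquad
L=\Big\langle\frac{2(1-c^2)g^2}{(1-h^2)^2}\Big\rangle .
\label{TL}
\end{equation}
The angular brackets denote the average over $\mathbf n$.

The functions $h$, $c$ and $g$ are linear in $\mathbf n$. After a rotation
$(n_x,n_z)\to(n_1,\eta)$ they read
\begin{equation}
h=\sqrt t\,\eta,\qquad c=v(\eta\cos\chi+n_1\sin\chi),\qquad
g=v(n_1\sin\psi-s_0\eta\cos\psi),
\end{equation}
where $\chi,\psi\in[0,\pi]$ and
\begin{equation}
\cos\chi=\frac{1-2\zeta}B,\quad \cos\psi=\frac{1-2z}B,\quad
\sigma\equiv\sin^2\chi=4\nu\zeta,\quad \tau\equiv\sin^2\psi=4\nu z .
\end{equation}
It is convenient to introduce
\begin{equation}
X=\sin\chi\sin\psi=s_0(1+Y),\qquad Y=\cos\chi\cos\psi=2\nu-1 .
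\label{XY}
\end{equation}
They satisfy $X+|Y|\le1$ and $\sigma+\tau=1+X^2-Y^2$. In particular,
$0<\nu\le1$.

\subsection{Angular integrals}

We write $[\phi]=\int_0^1d\eta\,\phi(\eta)/(1-t\eta^2)^2$ and define
\begin{equation}
\ell=\frac{{\rm artanh}\sqrt t}{\sqrt t},\qquad
E=\frac12[\eta^2(1-\eta^2)],\qquad
w=\frac{[(1-\eta^2)^2]}{[\eta^2(1-\eta^2)]} .
\label{Ew}
\end{equation}
Integrating the derivative of $\eta(1-\eta^2)/(1-t\eta^2)$, we find
$2s^2[\eta^2]=[(1-\eta^2)(1-t\eta^2)]$. Hence
\begin{equation}
s^2[\eta^2]=E(w+s^2),\quad s^2[\eta^4]=E(w-s^2),\quad
\ell=E\ell_1,\quad \ell_1=3w+2+s^2 .
\end{equation}
Direct integration gives three positive functions
\begin{align}
P&=2tE(w+s^2)=1-s^2\ell,\qquad V=4t^2E=(2+s^2)\ell-3,\nonumber\\
W&=wV=2+s^2-s^2(4-s^2)\ell .
\label{PVW}
\end{align}
The azimuthal averages of $n_1^2$ and $n_1^4$ are $(1-\eta^2)/2$ and
$3(1-\eta^2)^2/8$. So, we have
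\begin{equation}
T=\ell+K+(4a-1)G-H,\qquad L=2(G-H),
\label{TLG}
\end{equation}
where
\begin{align}
K&=\Big\langle\frac{c^2}{1-h^2}\Big\rangle=v^2EK_1,&
K_1&=w+s^2+2t(1-\sigma),\nonumber\\
G&=\Big\langle\frac{g^2}{(1-h^2)^2}\Big\rangle=v^2EG_1,&
G_1&=\tau(w+1)+\epsilon^2(1-\tau)(w+s^2),\nonumber\\
H&=\Big\langle\frac{c^2g^2}{(1-h^2)^2}\Big\rangle=v^4EH_1,&
H_1&=(1-\sigma)\tau+\tfrac34wX^2-4\epsilon sXY\nonumber\\
&&&\quad+\epsilon^2\big(s^2\sigma(1-\tau)+(w-s^2)Y^2\big),
\label{KGH}
\end{align}
and $\epsilon=s_0/s\le1$. In terms of $\bar P=P/s^2$ the results are
(see Appendix~B)
\begin{align}
B^4L&=\bar P\big(4z\rho B^2+s_0^2\delta+4s_0^2t\nu(1-\nu)\big)
+s_0^2\big((1-2\nu)(1-8\nu)V-\tfrac32\nu^2W\big),
\label{Lcl}\\
B^2\Big(T-\frac L2\Big)&=(1+B^2)\ell-1-\nu(2\bar\omega-\rho)V
+\bar P\big(2\rho(\rho+\zeta-2z)-s_0^2\big).
\label{Tcl}
\end{align}

\subsection{The on-shell limit}

At $b=0$ we have $B=1$ and $\nu=1-z$, and these formulas reduce to
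\begin{align}
L&=4z(1-z-\rho\ell),\nonumber\\
T-L/2&=\ell\,(2-4z+4z^2+2\rho-\rho^2)-1+(1-z)(2z-\rho).
\end{align}
With (\ref{conv}), they reproduce the leading order collinear coefficient
functions (see Section~2.1 of \cite{KLZ}).

\section{Upper bound on the ratio $R^Q$}

Consider first the line $m=0$, $\kk^2=Q^2$. On it $z=s/2$ and
\begin{equation}
Y=Y_0\equiv\frac{1-s}{1+s},\qquad X=1-Y_0=s(1+Y_0).
\label{line}
\end{equation}
Equations (\ref{TLG}) and (\ref{KGH}) give $T-L/2=E\,{\cal T}$ and
$L=2E{\cal L}$, where
\begin{equation}
{\cal T}(s)=2w+4-8s+6s^2,\qquad
{\cal L}(s)=\frac{s\,\big((4-3s)w+2s(7-6s+s^2)\big)}{(1+s)^2},
\end{equation}
and $w=W/V$ is the elementary function of $s$ given by (\ref{PVW}). We
define
\begin{equation}
\lambda_*=\inf_{0<s<1}\frac{{\cal T}(s)}{{\cal L}(s)},\qquad
R_*=\frac2{3+\lambda_*} .
\end{equation}
Our main result is the following statement.

\medskip\noindent
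{\it Under the assumptions of Section~2, for any TMD gluon density and all
$x$, $Q^2$ and $m$,
\begin{equation}
R^Q(x,Q^2)\le R_*,\qquad 0.3547<R_*<0.3553 .
\label{main}
\end{equation}
The constant $R_*$ cannot be replaced by a smaller one.}
\medskip

The last assertion follows from the definition of $R_*$. Indeed, for
$m/Q\to0$ and small $x$, a gluon density concentrated near $\kk^2=Q^2$ and
$z=s/2$ gives $R^Q$ arbitrarily close to $2{\cal L}/({\cal T}+3{\cal L})$.
Since the weight in (\ref{conv}) is non-negative, the inequality
$R^Q\le R_*$ will follow if
\begin{equation}
\Phi\equiv T-\frac{1+\lambda}2L=\ell+K-(\lambda+2)G+\lambda H+4aG\ge0
\label{Phi}
\end{equation}
for $\lambda=\lambda_*$ and all $z$, $a$ and $b$.

We will use the following properties of $w(s)$, proved in Appendix~A:
\begin{equation}
3.86\,s\le w\le4;\qquad w\le4s\ \ \text{for}\ s\ge\tfrac9{20};\qquad
w\le\tfrac95\ \ \text{for}\ s\le\tfrac9{20}.
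\label{wb}
\end{equation}

\subsection{The value of $R_*$}

At $s=0.55$ we have $\ell\simeq1.442795$, $w\simeq2.1387$,
${\cal T}\simeq5.6924$ and ${\cal L}\simeq2.1585$. Thus $\lambda_*<2.638$.

Because $s(4-3s)/(1+s)^2\le4/7$, the combination ${\cal T}-2.63\,{\cal L}$
increases with $w$ at fixed $s$. Replacing $w$ by $3.86\,s$ and putting
$r=s-0.55$, we obtain
\begin{align}
(1+s)^2({\cal T}-2.63\,{\cal L})
&\ge4+7.72\,s-67.9872\,s^2+73.7354\,s^3+0.74\,s^4\nonumber\\
&=0.0153138+0.3414255\,r\nonumber\\
&\qquad+(13.79329+74.5494\,s+0.74\,s^2)\,r^2\nonumber\\
&\ge0.015-0.35|r|+13r^2>0 .
\end{align}
The decimal coefficients here are exact. So, $2.63\le\lambda_*<2.638$, which
gives the limits on $R_*$ in (\ref{main}). Below we need only
$5/2\le\lambda_*\le8/3$.

\subsection{Elimination of the quark mass}

We now bound $\Phi$ from below by a function of $s$, $X$ and $Y$ which is
piecewise quadratic in $X$ and $Y$. Let $u=v^2$ and
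\begin{equation}
\Pi=s^2(1+Y)^2-X^2=4\nu^2\delta=4a\tau .
\end{equation}
Since $\delta=(1-u)B^2$ and $\nu\le1$, we have $0\le\Pi\le4(1-u)$. The last
term in (\ref{Phi}) obeys $4aG\ge uE(w+1)\Pi$.

In the other terms of $\Phi/E$ the coefficient of $\epsilon^2$ is
\[
u(1-\tau)\big\{\lambda u\big(s^2\sigma+(w-s^2)(1-\sigma)\big)
-(\lambda+2)(w+s^2)\big\}\le0 .
\]
Moreover, $-\epsilon XY\ge-XY_+$, where $Y_+=\max(Y,0)$. Let $\hat G$ and
$\hat H$ be obtained from $G_1$ and $H_1$ by the replacements
$\epsilon^2\to1$ and $\epsilon XY\to XY_+$. Then
\begin{equation}
\frac\Phi E\ge\varphi(u)+u(w+1)\Pi,\qquad
\varphi(u)=\ell_1+u\big(K_1-(\lambda+2)\hat G\big)+\lambda u^2\hat H .
\end{equation}
The polynomial $\varphi$ satisfies the identity
\begin{equation}
\varphi(u)=\frac{u(1+u)}2\,\varphi(1)+\frac{1-u}2
\Big\{2(1-u)\ell_1+u\big(3\ell_1+K_1-(\lambda+2)\hat G-\lambda\hat H\big)
\Big\}.
\label{interp}
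\end{equation}
Using $X^2=\sigma\tau$, $Y^2=(1-\sigma)(1-\tau)$ and $w\ge s^2$, we find
\[
\hat G\le w+1,\qquad \hat H\le w+1-\sigma,\qquad
3\ell_1+K_1\ge10w+6+2(1-\sigma).
\]
For $0\le\lambda\le3$ the expression in braces in (\ref{interp}) is
therefore at least $2w$. The second term of (\ref{interp}) is then at least
$(1-u)w\ge w\Pi/4$. Evaluating $\varphi(1)$ with $\sigma+\tau=1+X^2-Y^2$,
we arrive at
\begin{equation}
\Phi\ge\frac{u(1+u)}2\,E\,\Psi,\qquad
\Psi=A_0+A_YY^2-A_XX^2-4\lambda sXY_++\Lambda\Pi,
\label{Psi}
\end{equation}
where
\begin{align}
A_0&=2+(2-\lambda)w,& A_Y&=2t+\lambda(w-2s^2)\ge0,\nonumber\\
A_X&=2t+\lambda\big(1-\tfrac34w\big),& \Lambda&=1+\tfrac54w .
\end{align}
On the line (\ref{line}) we have $\Pi=0$ and
$\Psi={\cal T}-\lambda{\cal L}$, which is non-negative at
$\lambda=\lambda_*$.

\subsection{Minimization over $X$ and $Y$}

It remains to show that $\Psi\ge0$ at $\lambda=\lambda_*$ in the region
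$0\le X\le\min\{s(1+Y),1-Y\}$. Since $w\le4$, we have
$A_X+\Lambda\ge6-2\lambda_*>0$. Hence $\Psi$ decreases with $X$, and it is
sufficient to consider the largest allowed $X$. There are four cases.
Some of the inequalities below are linear in $\lambda$, and we check them
at $\lambda=0$ and $\lambda=8/3$. Note that $\Psi\ge2+2w-2tX^2>0$ at
$\lambda=0$.

\medskip
{\bf 1.} Let $Y\ge Y_0$, so that $X=1-Y$. Along this boundary
\begin{align}
\frac12\frac{d\Psi}{dY}
&=A_YY+(A_X+\Lambda)X-2\lambda s(X-Y)+\Lambda s^2(1+Y)\nonumber\\
&\ge X\Big\{3-s^2+\lambda(1-2s)+\frac w4(5+5s^2-3\lambda)\Big\}.
\end{align}
The expression in braces is positive at $\lambda=0$. Take $\lambda=8/3$.
If $s^2\le3/5$, the inequality $w\le4$ bounds it below by
$8/3-16s/3+4s^2>0$. If $s^2\ge3/5$, the inequality $w\ge2$ bounds it below
by $25/6-16s/3+3s^2/2>0$. Thus, the minimum of $\Psi$ is at $Y=Y_0$, where
$\Psi\ge0$.

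\medskip
{\bf 2.} Let $0\le Y\le Y_0$ and $s\ge9/20$. Now $X=s(1+Y)$ and
\begin{gather}
\Psi=b_0-2b_1Y+b_2Y^2,\qquad b_0=A_0-s^2A_X,\nonumber\\
b_1=s^2(A_X+2\lambda),\qquad b_2=A_Y-s^2A_X-4\lambda s^2 .
\label{quad}
\end{gather}
The slope at $Y=0$ is non-positive, because $w\le4$ implies $b_1\ge0$. For
the slope at $Y=Y_0$ we use $w\le4s$:
\begin{align}
(1+s)(b_2Y_0-b_1)&=2t(1+s)(1-2s)
+\lambda\big\{w\big(1-s+\tfrac32s^2\big)-s^2(10-4s)\big\}\nonumber\\
&\le2(1-s)\big\{(1+s)^2(1-2s)-\lambda s(5s-2)\big\}\le0 .
\end{align}
The last step holds since $(1+s)^2(1-2s)<0.22$ and
$\lambda_*s(5s-2)>0.28$ for $s\ge9/20$. So, the minimum is again at $Y=Y_0$.

\medskip
{\bf 3.} Let $0\le Y\le Y_0$ and $s\le9/20$. We show that (\ref{quad}) is
positive at $\lambda=8/3$ for all $Y\ge0$. To this end, we treat $s$ and $w$
as independent variables in the region $15s/4\le w\le9/5$, $s\le9/20$. There
$\partial(s^2A_X)/\partial(s^2)=14/3-4s^2-2w>0$, so that
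\[
\Psi=A_0+A_YY^2-s^2A_X(1+Y)^2-4\lambda s^2Y(1+Y)
\]
decreases with $s$. It is also linear in $w$. Therefore it suffices to
consider the segment $w=15s/4$ and the point $(s,w)=(9/20,9/5)$. In both
cases $b_2>0$, and we need ${\cal D}=b_0b_2-b_1^2>0$. At the point,
${\cal D}\simeq0.54$. On the segment,
\begin{align}
{\cal D}&=4+15s-\tfrac{239}3s^2+40s^3+\tfrac{2521}{36}s^4-40s^5
-\tfrac{44}3s^6\nonumber\\
&\ge s^2\Big(\frac4{s^2}+\frac{15}s-80+40s+49s^2\Big).
\end{align}
The last factor decreases for $0<s\le9/20$ and exceeds $1$ at $s=9/20$.

\medskip
{\bf 4.} Let $Y<0$. Then $X=s(1+Y)$ and
$\Psi=A_0+A_YY^2-s^2A_X(1+Y)^2$. If $A_X\ge0$, this is not smaller than its
value at $Y=0$, which was treated above. If $A_X<0$ and $w\le3$, all three
terms are non-negative. Finally, if $w>3$, then $s>3/4$ by (\ref{wb}). At
$\lambda=8/3$ we then have $A_0\ge-2/3$, $A_Y\ge8/3$ and $-s^2A_X\ge4/3$, so
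that
\[
\Psi\ge-\tfrac23+\tfrac83Y^2+\tfrac43(1+Y)^2\ge\tfrac29 .
\]

This completes the proof of (\ref{Phi}) and of the bound (\ref{main}).

\section{Applications}

The bound (\ref{main}) holds for each flavour and hence for any sum over
flavours. For the reduced cross section at inelasticity $y$ it gives
\begin{equation}
1-\frac{y^2R_*}{1+(1-y)^2}\le
\frac{\sigma^{Q\bar Q}_{\rm red}}{F_2^Q}\le1 .
\end{equation}
Its optimality shows that the dipole limit $0.27139$ does not carry over to
exact kinematics. It also shows that no non-negative TMD gluon density can
produce, through (\ref{KMS}), the upper part of the range $R^c\sim0.3-0.4$
reported in \cite{KLZ}. We now examine the coefficient functions used there.

\subsection{Comparison with the projected coefficient functions}

In \cite{KLPZ} all the projectors are built from the photon and gluon
momenta $q$ and $k$ alone. We mark the corresponding quantities by ``pr''.
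According to Eqs.~(20), (21), (31) and (32) of \cite{KLPZ},
\begin{gather}
C_2^\pr=\frac{e_Q^2a_sz}{B^2}\Big(f^{(1)}+\frac{3f^{(2)}}{2B^2}\Big),\qquad
C_L^\pr=\frac{e_Q^2a_sz}{B^2}
\Big(s_0^2f^{(1)}+\frac{2+s_0^2}{2B^2}f^{(2)}\Big),\nonumber\\
f^{(i)}=\frac{B^2\overline f^{(i)}-Nbz^2\tilde f^{(i)}}{B^4}.
\label{Cpr}
\end{gather}
The gluon projector of \cite{KLZ,KLPZ} corresponds to $N=12$, whereas the
final formula for $f^{(i)}$ is printed in both papers with $N=3$.
Equation (\ref{trace}) below confirms that $N=12$ is the consistent value.
We use it here and return to $N=3$ in Section~4.2.

In our variables the four functions of \cite{KLZ,KLPZ} take the form
\begin{equation}
\overline f^{(1)}=2vJ,\quad \overline f^{(2)}=2vB^2U(z),\quad
s_0^2\tilde f^{(1)}=-vB^2U(\zeta),\quad s_0^2\tilde f^{(2)}=-vB^4Z,
\end{equation}
where
\begin{gather}
J=-1+\ell\,(2-4\omega\bar\omega+2\rho-\rho^2)
+\frac{2\rho\bar\omega-\rho^2-s_0^2}{s^2},\qquad
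Z=4s_0^2\nu^2(V+\delta\bar P),\nonumber\\
U(r)=4\nu\bar P\Big(r\delta+s_0^2\Big(\bar\omega-\frac\rho2\Big)\Big).
\label{JUZ}
\end{gather}
Comparing with (\ref{Lcl}) and (\ref{Tcl}), we obtain (see Appendix~B)
\begin{equation}
f^{(1)}=v\,(2T-L)
\label{trace}
\end{equation}
and
\begin{equation}
C_L^\pr-C_L=2e_Q^2a_szv\,\frac{s_0^2}{B^4}
\Big\{\delta\ell+(1+6\nu)P+8\nu(1-\nu)V+\frac{\nu^2}2W\Big\}.
\label{Delta}
\end{equation}
So, the trace of the hadronic tensor agrees with the exact result, but its
longitudinal part does not. Since $0<\nu\le1$ and $P,V,W>0$, the difference
(\ref{Delta}) is positive for every $\kk\ne0$ above the threshold. It
vanishes at $\kk=0$, and $s_0^2\to0$ also for $Q^2\to0$. For this reason the
on-shell and photoproduction checks made in \cite{KLZ,KLPZ} do not detect it.

The origin of (\ref{Delta}) is seen in the photon-gluon rest frame. The
gluon polarization $k_\perp/|\kk|$ and the longitudinal photon polarization
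are both proportional to the proton momentum, up to gauge terms. Their
components transverse to the photon-gluon axis are thus parallel to each
other. Projectors made of $q$ and $k$ average these two directions
independently. This removes the helicity interference terms known as
$\tau_{TT}$ and $\tau_{TS}$ in two-photon physics \cite{BGMS}.

Equations (\ref{Cpr}) and (\ref{trace}) also give
\begin{equation}
\Big(C_2-\frac32C_L\Big)-\Big(C_2^\pr-\frac32C_L^\pr\Big)
=\frac{s_0^2}2\,C_2^\pr\ge0 .
\label{Delta2}
\end{equation}
To see the sign, note that $f^{(1)}>0$ by (\ref{Phi}) and (\ref{trace}).
Also $f^{(2)}=v\,(2U(z)+3Z)\ge0$, because
$z\delta-s_0^2\rho/2=z\delta(1-\sigma/2)\ge0$. Now we write
\begin{equation}
\frac1{R^Q}=\frac32+\frac{F_2^Q-\frac32F_L^Q}{F_L^Q}.
\label{inv}
\end{equation}
The exact numerator is positive. The projected functions decrease it and
increase the denominator. Hence {\it for every non-negative TMD gluon
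density which contributes at $\kk\neq0$, and for all $x$, $Q^2$ and $m$,}
\begin{equation}
F_L^{Q,\pr}>F_L^Q,\qquad R^{Q,\pr}>R^Q .
\label{over}
\end{equation}

\subsection{The ratio at large $Q^2$}

To find the size of the effect, we put $m=0$ and $x\to0$, fix the coupling
and take $f_g=f_0\,(\kk^2/Q^2)^\gamma$ with $0<\gamma<1$. Then
$F_i^Q=e_Q^2a_sf_0M_i(\gamma)$. The exact moments are known \cite{CH}:
\begin{equation}
M_L=\frac{4(1-\gamma)\,\Gamma^3(1-\gamma)\,\Gamma^3(1+\gamma)}
{\gamma(3-2\gamma)\,\Gamma(2-2\gamma)\,\Gamma(2+2\gamma)},\qquad
R^Q=\frac{M_L}{M_2}=\frac{2\gamma(1-\gamma)}{2+3\gamma(1-\gamma)} .
\label{CH}
\end{equation}
At the BFKL value $\gamma=1/2$ the projected moments can be calculated in
closed form (see Appendix~C):
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 & M_2 & M_L & R^Q\\ \hline
\text{exact} & \frac{11}{16}\pi^3\simeq21.3 & \frac18\pi^3\simeq3.88 &
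\frac2{11}\simeq0.182\\
\text{projected},\ N=12 & \frac{68}{21}\pi^2\simeq32.0 &
\frac{76}{35}\pi^2-\frac14\pi^3\simeq13.68 & 0.428\\
\text{projected},\ N=3 & \frac{232}{105}\pi^2\simeq21.8 &
\frac5{16}\pi^3-\frac2{35}\pi^2\simeq9.13 & 0.418
\end{array}
\label{table}
\end{equation}
For either value of $N$ the ratio is more than twice the exact one. For
$N=3$ the moment $M_2$ happens to be correct to within $3\%$. Thus, a good
description of $F_2^Q$ does not test $C_L$.

The case $N=12$ extends to all $\gamma$. As shown in Appendix~C, the moments
of the non-negative differences (\ref{Delta}) and (\ref{Delta2}) are
smallest at $\gamma=1/2$. Together with (\ref{inv}), this gives
\begin{equation}
M_L^\pr(\gamma)\ge M_L(\gamma)+d_L,\qquad
R^{Q,\pr}\ge\frac{M_L(\gamma)+d_L}{M_2(\gamma)+d_2},
\label{allg}
\end{equation}
where
\[
d_L=\tfrac{76}{35}\pi^2-\tfrac38\pi^3\simeq9.80,\qquad
d_2=\tfrac{68}{21}\pi^2-\tfrac{11}{16}\pi^3\simeq10.64 .
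\]
For example, at $\gamma=1/4$ we get $R^{Q,\pr}>0.31$, while the exact ratio
is $6/41\simeq0.146$.

The small-$x$ terms of collinear perturbation theory are generated by the
expansion in $\gamma$. From (\ref{CH}),
$\gamma M_L=4/3-4\gamma/9+O(\gamma^2)$, and the second term is the known
next-to-leading order (NLO) coefficient \cite{CH}. In contrast,
(\ref{allg}) gives $\gamma M_L^\pr\ge4/3+9.3\,\gamma+O(\gamma^2)$. So, the
projected functions disagree with collinear QCD already at NLO, in both the
sign and the size of the correction.

\section{Conclusions}

We have found the largest value of $F_L^Q/F_2^Q$ allowed by
$k_T$-factorization with exact gluon kinematics and a non-negative TMD gluon
density. It is $R_*\simeq0.355$, which corresponds to
$\sigma_L/\sigma_T\simeq0.55$. It is approached for $m\ll Q$ by gluons with
$\kk^2=Q^2$. The bound concerns the leading order off-shell amplitude, and
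we make no statement about loop corrections to it.

We have also shown that the coefficient functions used in \cite{KLZ} are not
the exact ones for $\kk\ne0$. With the consistent normalization $N=12$, they
overestimate $F_L^Q$ and $R^Q$ whatever the shape of the gluon density. For
power-like densities at $Q^2\gg m^2$ they give $R^Q>0.31$ at $\gamma=1/4$
and $R^Q\simeq0.43$ at $\gamma=1/2$, whereas the exact ratio never exceeds
$2/11$. The printed normalization $N=3$ gives $0.42$ at $\gamma=1/2$. The
effect thus has the sign and the size needed to explain the discrepancy with
collinear QCD found in \cite{KLZ}. We have not recalculated the curves of
that paper, since this requires numerical integration of the gluon
densities. Such a calculation should use (\ref{conv}), (\ref{Lcl}) and
(\ref{Tcl}) in place of (\ref{Cpr}).

\section*{Appendix A. Properties of the function $w(s)$}
\def\theequation{A\arabic{equation}}
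\setcounter{equation}{0}

By (\ref{Ew}), $w$ is the mean of the decreasing function
$(1-\eta^2)/\eta^2$ with the weight $\eta^2(1-\eta^2)/(1-t\eta^2)^2$. The
logarithmic $t$-derivative of this weight increases with $\eta$. Hence
$dw/dt$ is the covariance of a decreasing and an increasing function, and is
negative. So, $w$ increases with $s$ and $w\le w(1)=4$.

For a constant $r>0$, Eq.~(\ref{PVW}) shows that $w-rs$ has the sign of
\begin{equation}
\Omega_r(s)=\frac{\sqrt t\,(2+3rs+s^2)}{D}-{\rm artanh}\sqrt t,\qquad
D=s\,(2r+4s+rs^2-s^3).
\end{equation}
We have $\Omega_r(1)=0$ and
\begin{equation}
\frac{d\Omega_r}{ds}=\frac{4t^{3/2}}{D^2}\big\{(r^2-4)s-r(1+2s^2)\big\}.
\end{equation}
For $r=3.86$ the expression in braces is negative, since $(r^2-4)^2<8r^2$.
Thus $\Omega_r\ge0$ and $w\ge3.86\,s$.

For $r=4$ it equals $4(2s-1)(1-s)$. Hence on $[9/20,1]$ the function
$\Omega_4$ first decreases and then increases to zero. At $s=9/20$ we have
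$\ell\simeq1.60878$ and $w\simeq1.777<9/5$, so that $\Omega_4(9/20)<0$.
Therefore $w\le4s$ on this interval. By monotonicity, $w\le9/5$ for
$s\le9/20$. This proves (\ref{wb}).

\section*{Appendix B. Closed forms and their comparison}
\def\theequation{B\arabic{equation}}
\setcounter{equation}{0}

The functions (\ref{PVW}) obey
\begin{equation}
P+V=2(\ell-1),\qquad 3P+V=2t\ell,\qquad W=2tP-s^2V .
\label{rel}
\end{equation}
Inserting $v^2=t/B^2$, Eq.~(\ref{XY}) and $\sigma+\tau=4\nu\bar\omega$ into
(\ref{KGH}), we find
\begin{gather}
K=\frac{P+(1-\sigma)V}{2B^2},\qquad
G=\frac{2s_0^2\bar P+\tau(V+2\delta\bar P)}{4B^2},\nonumber\\
H=\frac{\tau V}{4B^2}+\frac{s_0^2}{4B^4}
\big\{12\nu(1-2\nu)V+2(1-2\nu)^2(t\bar P-V)+3\nu^2W\big\}.
\end{gather}
With (\ref{TLG}), these give (\ref{Lcl}) and (\ref{Tcl}).

For $N=12$ we have $f^{(1)}=2v\,(J+\frac32U(\zeta))/B^2$. Subtracting
(\ref{Tcl}) and using $1/s^2=\bar P+\ell$, we obtain
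\begin{equation}
J+\tfrac32U(\zeta)-B^2(T-L/2)=\nu(2\bar\omega-\rho)(3P+V-2t\ell)=0,
\end{equation}
which is (\ref{trace}).

Next, we write $C_L^\pr=2e_Q^2a_szv\,L^\pr$. Equations (\ref{Cpr}) and
(\ref{JUZ}) give $B^4L^\pr=4z\rho B^2\bar P+s_0^2\Sigma^\pr$ with
\begin{equation}
\Sigma^\pr=J+6\rho\bar\omega\bar P+2\nu(1+2s_0^2)(2\bar\omega-\rho)\bar P
+3\nu^2(2+s_0^2)(V+\delta\bar P).
\end{equation}
We substitute $\omega=\nu(t+\delta)$, $\rho=\nu\delta$ and
$s_0^2=s^2-\delta$, collect the powers of $\nu$ and apply (\ref{rel}). The
result is
\begin{equation}
\Sigma^\pr=\frac\delta{s^2}+P+V+\nu\big\{(4+2s^2)\bar P-2V\big\}
+\nu^2\big\{8V-W-4t\bar P\big\}.
\end{equation}
In the same notation (\ref{Lcl}) reads $B^4L=4z\rho B^2\bar P+s_0^2\Sigma$,
where
\begin{equation}
\Sigma=\delta\bar P+V+\nu\big\{4t\bar P-10V\big\}
+\nu^2\big\{16V-\tfrac32W-4t\bar P\big\}.
\end{equation}
The difference $\Sigma^\pr-\Sigma$ is the expression in braces in
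(\ref{Delta}).

\section*{Appendix C. Moments in the massless limit}
\def\theequation{C\arabic{equation}}
\setcounter{equation}{0}

At $m=0$ we put $s=s_0=1/\cosh\theta$, $z=se^{-\xi}/2$ and
$\zeta=se^{\xi}/2$. Then $B=\tanh\theta$, $\ell=\theta/B$ and
$\omega=1-s\cosh\xi$. The functions $T$, $L$, $J$, $U$ and $Z$ depend only
on $s$ and $\omega$, so they are even in $\xi$. Therefore
\begin{equation}
M_L(\gamma)=2\int_0^\infty sB\,d\theta\int_{-\theta}^{\theta}d\xi\,
\cosh\big((2\gamma-1)\xi\big)\,L,
\end{equation}
and similarly for the other moments. Thus, the moment of any non-negative
kernel of this type is smallest at $\gamma=1/2$.

We now take $\gamma=1/2$. In the normalization of (\ref{conv}),
\begin{equation}
(T+L)^\pr=\frac{16J+(2N+24)U+3NZ}{16B^4},\qquad
T^\pr=\frac{16J+(2N+8)U+NZ}{16B^2}.
\label{TLpr}
\end{equation}
Since $\int d\xi\,\omega\bar\omega=BP$ and $\int d\xi\,\omega^2=BV$, we have
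\begin{equation}
\int d\xi\,\{J,U,Z\}
=\Big\{4\theta(\ell-1-P),\ \frac{4P^2}B,\ \frac{4s^2V^2}{B^3}\Big\}.
\end{equation}
We expand the remaining integrands in partial fractions of $\sinh^2\theta$.
The separate terms have power divergences at $\theta=0$ which cancel in the
sum, so we may keep their finite parts. These are
\begin{gather}
I_j=\int_0^\infty\frac{\theta\,d\theta}{\sinh^{2j-1}\theta},\qquad
I_1=\frac{\pi^2}4,\qquad I_{j+1}=-\frac{2j-1}{2j}\,I_j,\nonumber\\
\int_0^\infty\frac{\theta^2\cosh\theta\,d\theta}{\sinh^{2j}\theta}
=\frac{2I_j}{2j-1},\qquad
\int_0^\infty\frac{\cosh\theta\,d\theta}{\sinh^{2j}\theta}=0,\qquad
\int_0^\infty\frac{\theta^2d\theta}{\cosh\theta}=\frac{\pi^3}8 .
\end{gather}
Here $I_1$ and the last integral are standard, and the other relations
follow by integration by parts. We obtain
\begin{align}
\int\frac{s\,d\theta}{B^3}\int d\xi\,\{J,U,Z\}
&=\Big\{\frac{\pi^2}3,\ \frac{2\pi^2}5,\ \frac{4\pi^2}{105}\Big\},
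\nonumber\\
\int\frac{s\,d\theta}{B}\int d\xi\,\{J,U,Z\}
&=\Big\{2\pi^2-\frac{\pi^3}2,\ \frac{\pi^3}2-\frac{4\pi^2}3,\
\frac{8\pi^2}5-\frac{\pi^3}2\Big\}.
\end{align}
Substitution into (\ref{TLpr}) gives the last two rows of (\ref{table}).
As a check, the relation $T-L/2=(J+3U/2)/B^2$ gives
$M_2-3M_L/2=\pi^3/2$, in agreement with the known result (\ref{CH}).

\end{document}
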